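\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{sthm}{Theorem}[section]
\newtheorem{slem}[sthm]{Lemma}
\newtheorem{scor}[sthm]{Corollary}
\newtheorem{sques}[sthm]{Question}
\newtheorem{sclaim}[sthm]{Claim}
\newtheorem{smainclaim}[sthm]{Main Claim}
\newenvironment{otherthm}[1]{\bigskip\noindent{\bf #1} \em}{\bigskip}
\newenvironment{proof}{\noindent\emph{Proof.}\enspace}{\hfill$\square$\medskip}

\newcommand{\forces}{\Vdash}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\ha}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\ec}{{\mathfrak e}^{\mathrm{const}}}
\newcommand{\vc}{{\mathfrak v}^{\mathrm{const}}}
\newcommand{\Add}[1]{{\mathsf{add}}({\mathcal #1})}
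\newcommand{\Cov}[1]{{\mathsf{cov}}({\mathcal #1})}
\newcommand{\Non}[1]{{\mathsf{non}}({\mathcal #1})}
\newcommand{\Cof}[1]{{\mathsf{cof}}({\mathcal #1})}
\newcommand{\cf}{{\mathrm{cf}}}
\newcommand{\twoom}{2^\omega}
\newcommand{\twolom}{2^{<\omega}}

\begin{document}

\title{Constant evasion and Baire category\\ A proof of Kada's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A predictor $\pi:\twolom\to2$ constantly predicts a real if its runs of
wrong guesses along that real have bounded length. We prove in $ZFC$ that the constant
evasion number $\ec_2$ is at most the cofinality of $\Cov M$. In particular, Kada's
conjecture $\ec_2\leq\dd$ is true. We determine which entries of Cicho\'n's diagram
provably bound the constant evasion and prediction numbers. We also answer two questions
of Brendle and Shelah: $\ec_2$ has uncountable cofinality, and it can be arbitrarily
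large while all $k$--constant evasion numbers are $\aleph_1$.
\end{abstract}


\section*{Introduction}

Constant prediction is Kamo's variant~\cite{Ka00} of the notion of prediction due to
Blass~\cite{Bl94}. Several theorems about constant prediction numbers have long lacked
their expected duals for evasion numbers. The purpose of this paper is to prove
these duals, in stronger forms. We begin with the definitions.

Throughout, $2\leq n\leq\omega$. A {\it predictor} is a function $\pi:n^{<\omega}\to n$.
For $2\leq k<\omega$, it {\it $k$--constantly predicts} $x\in n^\omega$ if all but
finitely many intervals of length $k$ contain an $i$ with $\pi(x\re i)=x(i)$. It
{\it constantly predicts} $x$ if this holds for some $k$. The {\it constant evasion
number} $\ec_n$ is the least size of a subset of $n^\omega$ whose members are not all
constantly predicted by a single predictor. The {\it constant prediction number} $\vc_n$
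is the least number of predictors needed to constantly predict all of $n^\omega$.
Fixing $k$ in these definitions gives $\ec_n(k)$ and $\vc_n(k)$.

For the infinite alphabet, Kamo~\cite{Ka00} showed $\ec_\omega\leq\Cov M$ and
$\Non M\leq\vc_\omega$. The binary case is harder. Brendle~\cite{Br03} proved
$\bb\leq\vc_2$, and Brendle and Garc\'\i a \'Avila~\cite{BG} improved this to
$\Non M\leq\vc_2$. (We know the latter work only through its quotation in~\cite{CR}.)
Even the dual of the weaker inequality was left open.

\begin{otherthm}{Conjecture.} {\rm (Kada; see~\cite[Section 1]{CRS})}
$\ec_2\leq\dd$.
\end{otherthm}

The difficulty is that Brendle's argument uses a chain of dominating reals whose length
grows with $k$, whereas one predictor may use different $k$ for different reals.
In Section~\ref{sec1} we get around this by constructing meager sets instead of evading
reals. We find $\Cov M$ many meager sets such that every porous set is contained in one
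of them (Theorem~\ref{porous}), and deduce
\[ \ec_2\leq\cf(\Cov M)\leq\Cov M\leq\dd \]
(Theorem~\ref{kada}). In Section~\ref{sec2} we show that nothing similar holds for
measure: constant predictors can be added while $\Cov N$ stays small and $\Non N$ stays
large (Theorem~\ref{measure}). This settles the comparison of $\ec_n$ and $\vc_n$ with
each entry of Cicho\'n's diagram (Corollary~\ref{cichon}).

Brendle and Shelah~\cite[Theorem 2.2]{BS03} used a countable support iteration to obtain
$\vc_2=\aleph_1$ and $\vc_2(k)=\aleph_2$ for all $k$. They asked whether, dually,
$\ec_2>\sup_k\ec_2(k)$ is consistent, and whether $\ec_2$ can have countable
cofinality~\cite[Questions 3.11 and 3.12]{BS03}. The second question has a negative
answer (Corollary~\ref{cofin}). In Section~\ref{sec3} we answer the first positively,
with an arbitrarily large gap (Theorem~\ref{gap}). The same ccc construction gives an
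arbitrarily large gap in their theorem as well.

Our general reference is~\cite{BJ95}. We use without comment that the evasion numbers
weakly decrease with $n$ and weakly increase with $k$, that
\[ \ec_n(k)\leq\ec_n\leq\ec_2\leq\Non M,\ \Non N, \]
and that the dual statements hold for the prediction numbers. The last inequality holds
because the members of $\twoom$ constantly predicted by a given predictor form a meager
null set.


\section{Results in $ZFC$}
\label{sec1}

Let $1\leq k<\omega$ and $\psi:\twolom\to2^k$. Say $x\in\twoom$ {\it matches $\psi$ at
$i$} if $(x\re i)\ha\psi(x\re i)\sub x$. Say $x$ {\it matches} $\psi$ if this happens
for infinitely many $i$. Let $A_\psi$ be the set of reals which do not match $\psi$,
and call a set {\it porous} if it is contained in some $A_\psi$. These sets generate
the $\sigma$--ideal of $\sigma$--strongly porous sets studied in~\cite{HZ12}.

Given a predictor $\pi:\twolom\to2$, let $\psi(t)$ be the unique continuation of $t$ by
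$k$ digits all of which $\pi$ guesses wrongly. Then $A_\psi$ is exactly the set of reals
$k$--constantly predicted by $\pi$.

\begin{sthm} \label{porous}
{\rm (a)} $\Cov M$ is the least size of a family of meager sets such that every porous
set is contained in a member of the family.

{\rm (b)} $\Non M$ is the least size of a family of porous sets with non--meager union.
\end{sthm}

\begin{proof}
Singletons are porous. Hence the cardinal described in (a) is at least $\Cov M$, and the
one described in (b) is at most $\Non M$. For the other inequalities we use the
Bartoszy\'nski--Miller characterizations~\cite[Section 2.4]{BJ95}, applied to functions
from $\twolom$ to $\omega$. Two such functions are {\it eventually different} if they
agree at only finitely many arguments.
\begin{itemize}
\item There is a set $Y$ of $\Cov M$ many functions such that every function is
 eventually different from some member of $Y$.
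\item Given fewer than $\Non M$ functions, there is a function eventually different
 from all of them.
\end{itemize}

Fix $k$ and list the binary strings of length $k$ as $s_0,\dots,s_{w-1}$. Given functions
$y_0,\dots,y_{w-1}:\twolom\to\omega$, define maps $F_i$ ($i\leq w$) and $G_i$ ($i<w$)
from $\twolom$ to itself by
\[ F_0(t)=t,\qquad G_i(t)=F_i(t)\ha s_i,\qquad
   F_{i+1}(t)=F_i\bigl(G_i^{\,y_i(t)}(t)\bigr). \]
The exponent denotes iteration. Each of these maps sends $t$ to an extension of $t$,
and $F_i$ and $G_i$ depend only on $y_0,\dots,y_{i-1}$. The set
\[ M_{k,\bar y}=\{x\in\twoom;\ F_w(x\re l)\sub x\mbox{ for only finitely many }l\} \]
is meager. For $\psi:\twolom\to2^k$, let $f_{\psi,i}(t)$ be the least $d$ such that
$\psi(F_i(G_i^d(t)))=s_i$, and let it be $0$ if there is no such $d$. The function
$f_{\psi,i}$ depends only on $\psi$ and $y_0,\dots,y_{i-1}$.

\begin{sclaim}
If $y_i$ is eventually different from $f_{\psi,i}$ for every $i<w$, then
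$A_\psi\sub M_{k,\bar y}$.
\end{sclaim}

\begin{proof}
We show by induction on $i\leq w$ that every sufficiently long $t$ satisfies one of
\begin{itemize}
\item[$(\alpha_i)$] there is $u\supseteq t$ with $u\ha\psi(u)\sub F_i(t)$;
\item[$(\beta_i)$] $\psi(F_i(t))\notin\{s_0,\dots,s_{i-1}\}$.
\end{itemize}
Statement $(\beta_0)$ is vacuous. For the induction step, let $t$ be so long that
$y_i(t)\neq f_{\psi,i}(t)$ and that the induction hypothesis applies to all extensions
of $t$. Put $t'=G_i^{\,y_i(t)}(t)$, so that $F_{i+1}(t)=F_i(t')$.

If $t'$ satisfies $(\alpha_i)$, then $t$ satisfies $(\alpha_{i+1})$. If $t'$ satisfies
$(\beta_i)$ and $\psi(F_i(t'))\neq s_i$, then $t$ satisfies $(\beta_{i+1})$.
There remains the case $\psi(F_i(t'))=s_i$. Then $d=f_{\psi,i}(t)$ is at most $y_i(t)$,
and hence strictly smaller. For $u=F_i(G_i^d(t))$ we get
\[ u\ha\psi(u)=u\ha s_i=G_i^{d+1}(t)\sub t'\sub F_{i+1}(t). \]
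So $t$ satisfies $(\alpha_{i+1})$, and the induction is complete.

Since $(\beta_w)$ is impossible, every sufficiently long $t$ satisfies $(\alpha_w)$.
Thus every real outside $M_{k,\bar y}$ matches $\psi$.
\end{proof}

Given $\psi$, we can choose $y_0,\dots,y_{w-1}\in Y$ successively so that the claim
applies. Hence the sets $M_{k,\bar y}$, for all $k$ and all tuples $\bar y$ from $Y$
of length $2^k$, witness (a).

Given fewer than $\Non M$ functions $\psi:\twolom\to2^k$, we can choose each $y_i$ to
work for all of them at once. So the union of the corresponding $A_\psi$ is meager.
Taking the union over $k$ gives (b).
\end{proof}

Part (b) implies the inequality $\Non M\leq\vc_2$ of Brendle and Garc\'\i a \'Avila.
The induction above is in the spirit of Brendle's use of successive dominating
reals~\cite{Br03}. To exploit part (a), we argue as Bartoszy\'nski and
Judah~\cite{BJ89} did for $\Add N\leq\cf(\Cov M)$.

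\begin{sthm} \label{kada}
There is a subset of $\twoom$ of size at most $\cf(\Cov M)$ which is not covered by
countably many porous sets. Hence $\ec_2\leq\cf(\Cov M)\leq\dd$.
\end{sthm}

\begin{proof}
Put $\theta=\cf(\Cov M)$. By a theorem of Miller~\cite{Mi82}, $\theta$ is uncountable.
Write the family from Theorem~\ref{porous}(a) as an increasing union
$\bigcup_{\alpha<\theta}{\mathcal F}_\alpha$ with $|{\mathcal F}_\alpha|<\Cov M$, and
choose $x_\alpha\in\twoom\sem\bigcup{\mathcal F}_\alpha$.

Any porous set is contained in a member of some ${\mathcal F}_\beta$, and therefore
contains no $x_\alpha$ with $\alpha\geq\beta$. So countably many porous sets cannot cover
$\{x_\alpha;\ \alpha<\theta\}$. Finally, the reals constantly predicted by a given
predictor form a countable union of porous sets.
\end{proof}

The next observation will also be needed in Section~\ref{sec3}.

\begin{slem} \label{merge}
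Given predictors $\pi_l:n^{<\omega}\to n$, $l<\omega$, there is a predictor which
constantly predicts every real constantly predicted by some $\pi_l$.
\end{slem}

\begin{proof}
Fix $h:\omega\to\omega$ which takes each value on arbitrarily long intervals.
Recursively define $\pi(t)=\pi_{h(e(t))}(t)$, where $e(t)$ is the number of consecutive
wrong guesses of $\pi$ at the end of $t$.

Suppose $\pi_l$ constantly predicts $x$. Choose $k$ such that $\pi_l$ never makes $k$
consecutive errors on $x$, and choose $d$ such that $h$ has value $l$ on $[d,d+k)$.
After $d$ consecutive errors, $\pi$ follows $\pi_l$ until it guesses correctly or has
made $k$ further errors. The latter cannot happen on $x$. So $\pi$ never makes $d+k$
consecutive errors on $x$.
\end{proof}

\begin{scor} \label{cofin}
$\ec_n$ has uncountable cofinality.
\end{scor}

\begin{proof}
By the lemma, a countable union of sets of size less than $\ec_n$ is constantly predicted
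by a single predictor.
\end{proof}


\section{Prediction and measure}
\label{sec2}

Both of our consistency proofs use a variant of the forcing notions for adding predictors
from~\cite{Br03} and~\cite{BS03}.

A {\it promise} is a triple $(x,k,m)$ with $x\in\omega^\omega$, $2\leq k<\omega$ and
$m<\omega$. Its intended meaning is that $x$ will be $k$--constantly predicted from $m$
on. Let $p$ be a set of promises. A node $t\in\omega^{<\omega}$ is {\it $k$--ambiguous in
$p$} if there are $(x,k,m),(x',k,m')\in p$ such that $m,m'\leq|t|$, both $x$ and $x'$
extend $t$, and $x(|t|)\neq x'(|t|)$. A {\it forbidden run} is a sequence
$x\re i,\dots,x\re(i+k-1)$ of $k$--ambiguous nodes, where $(x,k,m)\in p$ and $i\geq m$.
Call $p$ {\it consistent} if it has no forbidden run.

For a set $Z$ of promises, let $\QQ(Z)$ consist of the finite consistent subsets of $Z$,
ordered by reverse inclusion. Two conditions are compatible iff their union is
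consistent. This is a Borel relation which does not depend on $Z$.

If $G$ is generic, then $\bigcup G$ is consistent. Define a predictor $\pi_k$ by putting
$\pi_k(x\re i)=x(i)$ whenever $(x,k,m)\in\bigcup G$, $i\geq m$, and $x\re i$ is not
$k$--ambiguous in $\bigcup G$. Let $\pi_k$ be $0$ elsewhere. Any condition stays
consistent when $(x,k,m)$ is added with $m$ large enough. Hence $\pi_k$ $k$--constantly
predicts every $x$ such that $(x,k,m)\in Z$ for all $m$.

A {\it type} $\tau$ consists of numbers $\ell,r$ and, for $a<r$,
\begin{itemize}
\item nodes $t_a\in\omega^{\ell+1}$ whose restrictions to $\ell$ are pairwise distinct,
\item nonempty finite sets $E_a$ of pairs $(k,m)$ with $k\geq2$ and $m\leq\ell$.
\end{itemize}
Let $[\tau]$ be the set of $\bar x\in(\omega^\omega)^r$ with $t_a\sub x_a$ for all $a$.
For $\bar x\in[\tau]$ put
\[ \tau(\bar x)=\{(x_a,k,m);\ a<r\mbox{ and }(k,m)\in E_a\}. \]
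Whether $\tau(\bar x)$ is consistent depends only on $\tau$, and we consider only types
for which it is. There are countably many types, and every condition has the form
$\tau(\bar x)$.

For distinct reals, $\Delta(x,x')$ is the first place where they differ. Call
$X\sub\omega^\omega$ {\it $k$--thin} if $\{\Delta(x,x');\ x\neq x'\in X\}$ contains no $k$
consecutive integers. Every set of size at most $k$ is $k$--thin, since it gives rise
to at most $k-1$ values of $\Delta$.

\begin{slem} \label{amalg}
Let $\bar x^e\in[\tau]$ for $e\in I$. Assume $\{x^e_a;\ e\in I\}$ is $k$--thin whenever
$a<r$ and $(k,m)\in E_a$. Then $\bigcup_{e\in I}\tau(\bar x^e)$ is consistent.
In particular, every $\QQ(Z)$ is $\sigma$--linked.
\end{slem}

\begin{proof}
A node of length at most $\ell$ is $k$--ambiguous in the union iff it is so in a single
$\tau(\bar x^e)$. Thus no node of length $\ell$ is $k$--ambiguous, and no forbidden run
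lies below level $\ell$. A forbidden run above level $\ell$ would lie above some $t_a$
and contradict the thinness of $\{x_a^e;\ e\in I\}$.
\end{proof}

Let $\QQ^7$ be $\QQ(Z)$ where $Z$ is the set of all promises with $k=7$. The choice of
$7$ is explained by the following lemma.

\begin{slem} \label{ramsey}
There is a recursive function $R(q,r)$ with the following property. Let $D\sub\omega$
have size $R(q,r)$, and let $p_e\in\QQ^7$, $e\in[D]^2$, be conditions of one type with
$r$ coordinates. Then there is $D'\sub D$ of size $q$ such that the $p_e$,
$e\in[D']^2$, have a common extension.
\end{slem}

\begin{proof}
Write $p_e=\tau(\bar x^e)$. For $e\neq e'$, color $\{e,e'\}$ by the sequence of residues
of $\Delta(x^e_a,x^{e'}_a)$ modulo $7$, $a<r$, using an extra symbol when
$x_a^e=x_a^{e'}$. A set with three or four elements is the union of two distinct pairs in
exactly three ways. So there are six order patterns for $\{e,e'\}$.

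By the finite Ramsey theorem for triples and quadruples, we find $D'$ on which the color
depends only on the pattern. For each $a$, the values of $\Delta$ on
$\{x_a^e;\ e\in[D']^2\}$ then omit a residue class modulo $7$. So this set is $7$--thin,
and Lemma~\ref{amalg} applies.
\end{proof}

We also need a compactness property of the kind used to keep $\bb$ small
in~\cite{Br03} and~\cite{CRS}.

\begin{slem} \label{limit}
If $p_i\in\QQ^7$, $i<\omega$, have the same type, then some condition forces that
infinitely many $p_i$ belong to the generic filter.
\end{slem}

\begin{proof}
Write $p_i=\tau(\bar x^i)$. Passing to a subsequence, assume that for each $a$ either
\begin{itemize}
\item[(i)] the $x_a^i$ converge to a real $x_a$, or
\item[(ii)] they all extend a node $u_a$, and the values $x_a^i(|u_a|)$ are distinct.
\end{itemize}
For $\epsilon<2$ let $y_a^\epsilon=x_a$ in case (i), and $y_a^\epsilon=x_a^\epsilon$ in
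case (ii). By Lemma~\ref{amalg}, $p=\tau(\bar y^0)\cup\tau(\bar y^1)$ is a condition.
We check that any $q\leq p$ is compatible with almost all $p_i$.

Let $L$ exceed all values of $\Delta$ on the reals occurring in $q$. Take $i$ so large
that $x_a^i\re(L+1)\sub x_a$ in case (i), and that no real of $q$ extends
$x_a^i\re(|u_a|+1)$ in case (ii). The nodes $u_a$ are already $7$--ambiguous in $q$.
So the only new $7$--ambiguous nodes in $q\cup p_i$ are those where $x_a^i$ leaves $x_a$
in case (i). These are pairwise incomparable and longer than $L$, and hence belong to no
forbidden run. Any old $7$--ambiguous node on $x_a^i$ also lies on $y_a^0$, which
carries the corresponding promises in $q$. Thus $q\cup p_i$ is consistent.
\end{proof}

The consistency of $\bb<\ec_2$ is due to Brendle~\cite{Br03}, and that of $\vc_2<\dd$ to
Kamo~\cite{Ka01}. The point of the next theorem is the part about measure.

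\begin{sthm} \label{measure}
Let $\aleph_1<\kappa<\lambda$ with $\kappa$ regular. There is a ccc extension in which,
for all $n$,
\[ \bb=\Cov N=\aleph_1<\ec_n=\vc_n=\kappa<\lambda\leq\min\{\dd,\Non N\}. \]
\end{sthm}

\begin{proof}
Add Cohen functions $g_\alpha:\omega\to[\omega]^2$, $\alpha<\lambda$. Then iterate
$\QQ^7$ with finite support for $\kappa$ steps. The generic predictors give
$\vc_\omega\leq\kappa\leq\ec_\omega$. The Cohen reals added at limit stages give
$\Non M\leq\kappa\leq\Cov M$. Hence $\ec_n=\vc_n=\kappa$.

For $\Gamma\sub\lambda$, regard $H_i(\Gamma)=\{g_\alpha(i);\ \alpha\in\Gamma\}$ as a graph
on $\omega$. Call $\Gamma$ {\it finitely bounded} if all $H_i(\Gamma)$ are finite. For
$h:\omega\to\omega\sem2$, call $\Gamma$ {\it $h$--bounded} if no $H_i(\Gamma)$ contains a
complete graph on $h(i)$ vertices. Call $\Gamma$ {\it small} if it is finitely bounded or
$h$--bounded for some recursive $h$.

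\begin{sclaim}
At every stage of the iteration, all small sets are countable.
\end{sclaim}

\begin{proof}
Let $\Gamma$ be small. Then $\prod_iH_i(\Gamma)$ is closed and nowhere dense, so the claim
holds in the Cohen extension. At a stage of uncountable cofinality, the sequence of the
$H_i(\Gamma)$ belongs to an earlier model. So does the small set
$\{\alpha;\ g_\alpha\in\prod_iH_i(\Gamma)\}\supseteq\Gamma$. At a stage of countable
cofinality, $\Gamma$ is a countable union of sets from earlier models, and these are
small.

At a successor stage, suppose $p\in\QQ^7$ forces that $\dot\Gamma$ is uncountable and
small. We may assume $p$ decides the way in which it is small, including $h$. Find an
uncountable $\Gamma_0$ and conditions $p_\alpha\leq p$, $\alpha\in\Gamma_0$, of one type
with $r$ coordinates, such that $p_\alpha\forces\alpha\in\dot\Gamma$.

Suppose $\dot\Gamma$ is forced to be finitely bounded. Then so is $\Gamma_0$, for
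otherwise we could apply Lemma~\ref{limit} to infinitely many $p_\alpha$ with distinct
$g_\alpha(i)$. Suppose $\dot\Gamma$ is forced to be $h$--bounded. Then, by
Lemma~\ref{ramsey}, $H_i(\Gamma_0)$ contains no complete graph on $R(h(i),r)$ vertices.
In both cases $\Gamma_0$ is small, contrary to the induction hypothesis.
\end{proof}

Work in the final model. By the claim, any function eventually dominates only countably
many of the functions $i\mapsto\max g_\alpha(i)$. Thus $\bb=\aleph_1$ and
$\dd\geq\lambda$.

Next consider the space of sequences $\la x_i;\ i<\omega\ra$, where $x_i$ is a coloring
of $\omega$ with $2^i$ colors, with the product of the uniform measures. By the
Borel--Cantelli lemma, the set
\[ C_\alpha=\{\bar x;\ x_i\mbox{ is constant on }g_\alpha(i)\mbox{ for infinitely many }i\} \]
is null. Suppose $\bar x$ lies outside uncountably many $C_\alpha$. Then there are $m$ and
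an uncountable $\Gamma$ such that the $g_\alpha$, $\alpha\in\Gamma$, agree below $m$, and
$x_i$ is a proper coloring of $H_i(\Gamma)$ for all $i\geq m$. So $\Gamma$ is $h$--bounded
for $h(i)=2^i+2$, a contradiction. Hence any $\aleph_1$ of the $C_\alpha$ cover the
space, and any set of size less than $\lambda$ is contained in some $C_\alpha$.
\end{proof}

\begin{scor} \label{cichon}
Among the ten entries of Cicho\'n's diagram,
\begin{itemize}
\item the provable upper bounds of $\ec_n$ are exactly $\Cov M$, $\Non M$, $\dd$,
 $\Non N$, $\Cof M$ and $\Cof N$;
\item the provable lower bounds of $\vc_n$ are exactly $\Non M$, $\Cov M$, $\bb$,
 $\Cov N$, $\Add M$ and $\Add N$.
\end{itemize}
No entry is a provable lower bound of $\ec_n$ or a provable upper bound of $\vc_n$.
\end{scor}

\begin{proof}
The bounds follow from Theorems~\ref{porous}(b) and~\ref{kada} and the inequalities in the
Introduction. Theorem~\ref{measure} excludes the other entries. The last statement holds
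because $\ec_2<\Add N$ is consistent~\cite[Theorem 3.8]{BS03}, as is
$\vc_2>\Cof N$~\cite{Ka00}.
\end{proof}


\section{Evasion and matrices of ccc forcing}
\label{sec3}

\begin{sthm} \label{gap}
Let $\kappa$ and $\mu$ be uncountable regular cardinals. There is a ccc extension in
which, for all $n$ and all $k\geq2$,
\[ \ec_n(k)=\min\{\kappa,\mu\},\qquad \ec_n=\vc_n=\kappa,\qquad
   \vc_n(k)=\max\{\kappa,\mu\}. \]
\end{sthm}

The case $\mu<\kappa$ answers Question 3.11 of~\cite{BS03}. The case $\kappa<\mu$ extends
Theorem 2.2 of that paper to arbitrary regular values.

We have to predict every real, yet preserve for each $k$ a family which evades
$k$--constant prediction. Sufficiently linked forcing preserves such a
family~\cite[Lemma 3.1]{BS03}, but no fixed degree of linkedness takes care of all $k$.
We therefore let the constants allowed for a real depend on the model in which it first
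appears. Where linkedness is too weak, we replace a real by several copies in general
position. This device is related to the duplication arguments of Abraham, Rubin and
Shelah~\cite{ARS85}. The copies come from a standard fact about Borel sets.

\begin{slem} \label{dup}
Let $M$ be a transitive model of $ZFC$, let $B\sub(\omega^\omega)^r$ be a Borel set coded
in $M$, and let $\bar x\in B$. If $z$ is Cohen over $M$, there is $\bar y\in B\cap M[z]$
such that $y_a=x_a$ when $x_a\in M$, and $y_a\notin M$ when $x_a\notin M$.
\end{slem}

\begin{proof}
Passing to a section of $B$, we may assume that $r>0$ and no $x_a$ is in $M$. Let $T\in M$
be a tree on $\omega^r\times\omega$ projecting to $B$. Working in $M$, delete a node if,
for some $a$, the $a$--th coordinates of its extensions are pairwise comparable. Repeat
this transfinitely until the tree stabilizes at $T^*$.

If a branch of the current tree passes through a deleted node, then one of its first $r$
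coordinates is in $M$. So a branch projecting to $\bar x$ survives, and
$T^*\neq\emptyset$. Every node of $T^*$ has, for each $a$, two extensions with
incomparable $a$--th coordinates. Therefore $z$ yields a branch of $T^*$ which is generic
over $M$, and none of its first $r$ coordinates is in $M$.
\end{proof}

We use a matrix of finite support iterations in the sense of Blass and
Shelah~\cite{BlS89}. The basic fact is the following (see~\cite{BF11}). Consider finite
support iterations $\la\PP_\xi,\dot\QQ_\xi\ra$ and $\la\PP'_\xi,\dot\QQ'_\xi\ra$ starting
from a complete suborder $\PP_0\lessdot\PP_0'$. Suppose that, at each step, $\PP'_\xi$
forces that $\dot\QQ_\xi$ is a suborder of $\dot\QQ'_\xi$ with the same incompatibility
relation, and that the maximal antichains of $\dot\QQ_\xi$ lying in $V^{\PP_\xi}$ are
maximal in $\dot\QQ'_\xi$. Then $\PP_\xi\lessdot\PP'_\xi$ for all $\xi$.

\bigskip

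\noindent\emph{Proof of Theorem~\ref{gap}.}\enspace
Fix $j:\mu\to\omega\sem2$ taking every value cofinally often. For $\delta\leq\mu$ we
build a finite support ccc iteration $\la\PP_{\delta,\xi};\ \xi\leq\kappa\ra$ such that
$\PP_{\gamma,\xi}\lessdot\PP_{\delta,\xi}$ for $\gamma<\delta$, and such that
$\bigcup_{\delta<\mu}\PP_{\delta,\xi}$ is dense in $\PP_{\mu,\xi}$. Write
$V_{\delta,\xi}$ for the corresponding extensions. By the ccc, every real of
$V_{\mu,\xi}$ then lies in some $V_{\delta,\xi}$ with $\delta<\mu$.

Let $\PP_{\delta,0}$ add Cohen reals $c_\gamma\in\twoom$ for $\gamma<\delta$. We maintain
\begin{itemize}
\item[$(\star)$] for all $\delta<\mu$, $c_\delta$ matches every
 $\psi:\twolom\to2^{j(\delta)}$ in $V_{\delta,\xi}$.
\end{itemize}
This is clear for $\xi=0$.

\medskip

{\it The successor step} has two parts. First, over $V_{\delta,\xi}$, add Cohen reals
$z_{\gamma,\alpha}\in\omega^\omega$ for $\gamma\leq\delta$, $\gamma<\mu$ and
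$\alpha<\omega_1$. Call the resulting model $N_\delta$, and put
\[ N_\delta^-=V_{\delta,\xi}[z_{\gamma,\alpha};\ \gamma<\delta,\ \alpha<\omega_1]. \]
Thus $N_\gamma\sub N_\delta^-\sub N_\delta$ for $\gamma<\delta$, and
$c_\delta\in N_{\delta+1}^-$.

Property $(\star)$ holds for $N_\delta$. Indeed, let $\dot\psi\in V_{\delta,\xi}$ be a
Cohen name and let $p$ be a condition. In $V_{\delta,\xi}$, choose for each $t$ a value
$\psi^*(t)$ which some extension of $p$ forces on $\dot\psi(t)$. Since $c_\delta$ matches
$\psi^*$, extensions of $p$ force matches with $\dot\psi$ at arbitrarily large places.

Call $x\in\omega^\omega\cap N_\mu$ {\it bound at $\gamma$} if
$x\in N_{\gamma+1}^-\sem N_\gamma$. There is at most one such $\gamma$. Call $x$
{\it free} if there is none. Note that every real in $N_\delta\sem N_\delta^-$ is free.
Let $Z$ be the set of promises $(x,k,m)$ such that
\[ x\mbox{ is free,}\qquad\mbox{or}\qquad
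   x\mbox{ is bound at some }\gamma\mbox{ and }k\geq2^{j(\gamma)}. \]
The set $Z\cap N_\delta$ belongs to $N_\delta$, because its definition involves only
$\gamma<\delta$. In the second part we force over $N_\delta$ with
$\QQ_\delta=\QQ(Z\cap N_\delta)$, obtaining $V_{\delta,\xi+1}$. These orders are
$\sigma$--linked, and $\QQ_\mu=\bigcup_{\delta<\mu}\QQ_\delta$. In the next three claims
we work in $N_\mu$ and fix $\delta<\mu$.

\begin{sclaim} \label{reflect}
Let $B\sub(\omega^\omega)^r$ be a Borel set coded in $N_\delta$, and let $\bar x\in B$.
There is $\bar y\in B\cap N_\delta$ such that $y_a=x_a$ when $x_a\in N_\delta$, and $y_a$
is free otherwise.
\end{sclaim}

\begin{proof}
Choose $\alpha<\omega_1$ such that $M=N_\delta^-[z_{\delta,\beta};\ \beta<\alpha]$
contains the code of $B$ and all $x_a$ lying in $N_\delta$. Apply Lemma~\ref{dup} with
$z=z_{\delta,\alpha}$.
\end{proof}

\begin{sclaim} \label{complete}
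Every maximal antichain ${\mathcal A}\in N_\delta$ of $\QQ_\delta$ is maximal in $\QQ_\mu$.
\end{sclaim}

\begin{proof}
Suppose $\tau(\bar x)\in\QQ_\mu$ is incompatible with all members of ${\mathcal A}$. Let
$B$ be the set of $\bar y\in[\tau]$ such that $\tau(\bar y)\cup q$ is inconsistent for
every $q\in{\mathcal A}$. Since ${\mathcal A}$ is countable in $N_\delta$, this is a Borel
set coded there. For $\bar y$ given by Claim~\ref{reflect}, $\tau(\bar y)$ belongs to
$\QQ_\delta$. This contradicts the maximality of ${\mathcal A}$.
\end{proof}

So the complete embeddings persist at stage $\xi+1$.

\begin{smainclaim}
$c_\delta$ matches every $\psi:\twolom\to2^{j(\delta)}$ in $V_{\delta,\xi+1}$.
\end{smainclaim}

\begin{proof}
Write $c=c_\delta$, $j=j(\delta)$ and $M=N_{\delta+1}^-$. Let $\dot\psi\in N_\delta$ be a
$\QQ_\delta$--name for such a function. Suppose $\tau(\bar x)\in\QQ_\mu$ forces that $c$
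matches $\dot\psi$ at no $i\geq i_0$.

In $N_\delta$, choose maximal antichains ${\mathcal A}_t$ deciding $\dot\psi(t)$. For
$s\in2^j$, let $B_{t,s}$ be the set of $\bar y\in[\tau]$ such that $\tau(\bar y)\cup q$ is
inconsistent for every $q\in{\mathcal A}_t$ which forces $\dot\psi(t)=s$. This family of
Borel sets is coded in $N_\delta$. By Claim~\ref{complete}, a condition
$\tau(\bar y)\in\QQ_\mu$ forces $\dot\psi(t)\neq s$ iff $\bar y\in B_{t,s}$. Hence
$\bar x$ belongs to
\[ B=\bigcap\{B_{t,s};\ |t|\geq i_0,\ s\in2^j\mbox{ and }t\ha s\sub c\}, \]
which is a Borel set coded in $M$.

Apply Lemma~\ref{dup} to $M$, $B$ and each $z_{\delta+1,l}$, $l<\omega$. We get tuples
$\bar x^l\in B$ with $x_a^l=x_a$ whenever $x_a\in M$. If $x_a\notin M$, then the $x_a^l$
lie outside $M$, and they are pairwise distinct by mutual genericity. By Ramsey's theorem
we can select $2^j$ of these tuples so that, for each $a$ with $x_a\notin M$, all values
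$\Delta(x_a^l,x_a^{l'})$ among them have the same parity. Reindex the selected tuples as
$\bar x^s$, $s\in2^j$, and let $L$ exceed all these values of $\Delta$.

Let $U_s$ be the set of $\bar y\in[\tau]$ such that $y_a\re L=x_a^s\re L$ for all $a$, and
$y_a=x_a$ whenever $x_a\in N_\delta$. The sets $U_s$ are coded in $N_\delta$. For any
choice of $\bar y^s\in U_s$, the union $\bigcup_s\tau(\bar y^s)$ is consistent. To see
this, we verify the hypothesis of Lemma~\ref{amalg} for each $a$.
\begin{itemize}
\item If $x_a\in N_\delta$, then $\{y_a^s;\ s\in2^j\}$ is a singleton.
\item If $x_a\in M\sem N_\delta$, then $x_a$ is bound at $\delta$. So $k\geq2^j$ for all
 $(k,m)\in E_a$, while the set has at most $2^j$ elements.
\item If $x_a\notin M$, then the set is $2$--thin, by the choice of the $\bar x^s$ and $L$.
\end{itemize}

It follows that for each $t$ there is $s\in2^j$ such that no condition
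$\tau(\bar y)\in\QQ_\delta$ has $\bar y\in U_s\cap B_{t,s}$. For otherwise we could choose
one such condition for each $s$, and their union would leave no possible value for
$\dot\psi(t)$. Let $\psi^*(t)$ be the first such $s$. Then $\psi^*\in N_\delta$, so $c$
matches $\psi^*$ at some $i\geq i_0$.

Put $t=c\re i$ and $s=\psi^*(t)$. Since $\bar x^s\in B$, we have
$\bar x^s\in U_s\cap B_{t,s}$. Apply Claim~\ref{reflect} to this set and $\bar x^s$. We
obtain $\bar y\in U_s\cap B_{t,s}\cap N_\delta$ such that each $y_a$ is either equal to
$x_a$ or free. Thus $\tau(\bar y)\in\QQ_\delta$, contradicting the definition of
$\psi^*(t)$.
\end{proof}

{\it At a limit stage} $\eta$, take direct limits. To check $(\star)$, let $\dot\psi$ be a
$\PP_{\delta,\eta}$--name. Suppose $p\in\PP_{\mu,\eta}$ forces that $c_\delta$ matches
$\dot\psi$ at no $i\geq i_0$. Choose $\xi<\eta$ with $p\in\PP_{\mu,\xi}$, and a
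$\PP_{\mu,\xi}$--generic $G$ containing $p$. In $V_{\delta,\xi}$, choose for each $t$ a
value $\psi^*(t)$ and a condition $q_t\in\PP_{\delta,\eta}$ with $q_t\re\xi\in G$ which
forces $\dot\psi(t)=\psi^*(t)$. By induction, $c_\delta$ matches $\psi^*$ at some
$i\geq i_0$. Put $t=c_\delta\re i$, and take $p'\in G$ below $p$ and $q_t\re\xi$ which
decides $c_\delta\re(i+j(\delta))$. Then $p'\cup q_t\re[\xi,\eta)$ forces a match with
$\dot\psi$ at $i$, a contradiction.

\medskip

It remains to compute the cardinals in $V_{\mu,\kappa}$. At step $\xi$, every real of
$V_{\mu,\xi}$ is constantly predicted by one of the generic predictors $\pi_k$. By
Lemma~\ref{merge}, a single predictor suffices for all of them. Hence
$\vc_\omega\leq\kappa\leq\ec_\omega$. The Cohen reals give
$\Non M\leq\kappa\leq\Cov M$. So $\ec_n=\vc_n=\kappa$.

Any set of fewer than $\mu$ predictors is contained in some $V_{\delta,\kappa}$ with
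$j(\delta)=k$. By $(\star)$, none of them $k$--constantly predicts $c_\delta$. Hence
$\ec_2(k)\leq\mu\leq\vc_2(k)$. Together with the previous paragraph, this gives
\[ \ec_n(k)\leq\min\{\kappa,\mu\}\qquad\mbox{and}\qquad\vc_n(k)\geq\max\{\kappa,\mu\}. \]

Finally, fix $\delta<\mu$ and $\xi<\kappa$, and consider $z=z_{\delta,0}$ and $\pi_2$ from
step $\xi$. For $x\in\omega^\omega\cap V_{\delta,\xi}$, the coordinatewise sum $x+z$ lies
in $N_\delta\sem N_\delta^-$. It is therefore free, and $\pi_2$ $2$--constantly predicts
it. So the predictor
\[ t\mapsto\max\{0,\ \pi_2(t+z\re|t|)-z(|t|)\} \]
$2$--constantly predicts every real of $V_{\delta,\xi}$. Any set of fewer than
$\min\{\kappa,\mu\}$ reals is contained in one of these $\max\{\kappa,\mu\}$ many models.
Thus $\ec_\omega(2)\geq\min\{\kappa,\mu\}$ and $\vc_\omega(2)\leq\max\{\kappa,\mu\}$,
and the theorem is proved. \hfill$\square$

\bigskip

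Two problems are left open by our constructions. The proof of Theorem~\ref{measure}
gives $\Cov N<\ec_\omega(k)$ for every $k\geq7$, and we have not tried to optimize this
constant.

\begin{sques}
Is $\Cov N<\ec_\omega(2)$ consistent?
\end{sques}

The second asks for a common generalization of Theorem~\ref{gap}
and~\cite[Theorem 3.7]{BS03}.

\begin{sques}
Let $\kappa_2<\kappa_3<\dots<\kappa$ be uncountable regular cardinals. Is there always a
ccc extension in which $\ec_2(k)=\kappa_k$ for all $k$ and $\ec_2=\kappa$?
\end{sques}


\begin{thebibliography}{ARS85}

\bibitem[ARS85]{ARS85} U. Abraham, M. Rubin and S. Shelah, {\it On the consistency of some
partition theorems for continuous colorings, and the structure of $\aleph_1$--dense real
order types}, Ann. Pure Appl. Logic 29 (1985), 123--206.

\bibitem[BJ89]{BJ89} T. Bartoszy\'nski and H. Judah (J. Ihoda), {\it On the cofinality of
the smallest covering of the real line by meager sets}, J. Symbolic Logic 54 (1989),
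828--832.

\bibitem[BJ95]{BJ95} T. Bartoszy\'nski and H. Judah, {\it Set Theory: On the Structure of
the Real Line}, A K Peters, 1995.

\bibitem[Bl94]{Bl94} A. Blass, {\it Cardinal characteristics and the product of countably
many infinite cyclic groups}, J. Algebra 169 (1994), 512--540.

\bibitem[BlS89]{BlS89} A. Blass and S. Shelah, {\it Ultrafilters with small generating
sets}, Israel J. Math. 65 (1989), 259--271.

\bibitem[Br03]{Br03} J. Brendle, {\it Evasion and prediction III. Constant prediction and
dominating reals}, J. Math. Soc. Japan 55 (2003), 101--115.

\bibitem[BF11]{BF11} J. Brendle and V. Fischer, {\it Mad families, splitting families and
large continuum}, J. Symbolic Logic 76 (2011), 198--208.

\bibitem[BG]{BG} J. Brendle and L. M. Garc\'\i a \'Avila, {\it Evasion and prediction V:
Unsymmetric game ideals, constant prediction, and strong porosity ideals}, as cited
in~\cite{CR}.

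\bibitem[BS03]{BS03} J. Brendle and S. Shelah, {\it Evasion and prediction IV}, Arch. Math.
Logic 42 (2003), 349--360. Numbering follows arXiv:math/0103153.

\bibitem[CR]{CR} M. A. Cardona and M. Repick\'y, {\it Constant prediction and evasion
number, I: Generalization and variants}, arXiv:2507.11339.

\bibitem[CRS]{CRS} M. A. Cardona, M. Repick\'y and S. Shelah, {\it Adding the constant
evasion and constant prediction numbers to Cicho\'n's maximum}, arXiv:2503.24185.

\bibitem[HZ12]{HZ12} M. Hru\v s\'ak and O. Zindulka, {\it Cardinal invariants of monotone
and porous sets}, J. Symbolic Logic 77 (2012), 159--173.

\bibitem[Ka00]{Ka00} S. Kamo, {\it Cardinal invariants associated with predictors}, Logic
Colloquium '98, Lecture Notes in Logic 13 (2000), 280--295.

\bibitem[Ka01]{Ka01} S. Kamo, {\it Cardinal invariants associated with predictors II},
J. Math. Soc. Japan 53 (2001), 35--57.

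\bibitem[Mi82]{Mi82} A. W. Miller, {\it The Baire category theorem and cardinals of
countable cofinality}, J. Symbolic Logic 47 (1982), 275--288.

\end{thebibliography}

\end{document}
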